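# Multisummability in the perturbation parameter for nonlinear Cauchy problems with any number of levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider nonlinear Cauchy problems in a Banach space whose higher time derivatives are weighted by monomials $\epsilon^{a_j}t^{b_j}$, $1\le j\le q$. We prove that the formal solution is multisummable in $\epsilon$, with levels $a_1,\dots,a_q$, in every nonsingular direction, provided $2b_j/b_{j+1}\le 1+a_j/a_{j+1}$. The nonlinearity is any holomorphic map, and no coefficient is assumed small. For two levels with integer exponents, the inequality is sharp. The two-level problem of Lastra and Malek is a special case, in which their smallness, decay and covering hypotheses become unnecessary.

## 1. Known results and what is new

Lastra and Malek [LM2] study
$$
Q(\partial_z)\partial_tu=\epsilon^{k_2(n-1)}t^{(k_2+1)(n-1)}R(\partial_z)\partial_t^nu+\sum_{l=1}^{n-1}\epsilon^{\Delta_l}t^{\Delta'_l}R_l(\partial_z)\partial_t^lu+G+f,\qquad u|_{t=0}=0. \tag{1}
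$$
Here $f$ is $k_1$-summable in $\epsilon t$ and $k_1<k_2$. Extending their one-level result [LM1], they prove two-level summability in $\epsilon$ [LM2, Theorem 2] under the following restrictions.

- $G$ is a product $c(\epsilon)(Q_1(\partial_z)u)(Q_2(\partial_z)u)$ plus a linear term.
- The coefficients of $G$ and $f$ are $\epsilon$ times small functions, and depend on $t$ only through $\epsilon t$.
- The quotients $|Q/R|$ and $|Q/R_l|$ are large on $i\mathbb R$.
- The data have exponentially decaying Fourier transforms in $z$.
- The sector in $\epsilon$ satisfies an extra covering hypothesis, their Assumption 5.

The other results closest to ours are of three kinds.

*Several levels in the parameter.* Linear equations are treated in [BM, LM3, LMS] and, in 2026, in [KM]. The paper [LM4] treats a quadratic equation with two time variables, each producing one level.

*General nonlinearities with one level.* Canalis-Durand, Mozo-Fernández and Schäfke [CMS], and then Carrillo [C], prove summability in one monomial for finite-dimensional systems. A notion of multisummability in several monomials is proposed in [CM].

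*Multisummability in the independent variable.* This is known for nonlinear ODEs [Br, RS] and for classes of nonlinear PDEs [O]. These results do not concern a singular perturbation parameter.

To my knowledge, the following results are new.

1. Theorem A gives multisummability in $\epsilon$ for fully nonlinear equations with any number of levels. The operator need not factor, and the levels may come from different monomials.
2. Theorem B shows that different monomials can obstruct multisummability, and that the condition in Theorem A is exact for two levels with integer exponents.
3. Corollary C removes all five restrictions listed above for (1).

All statements are local near $\epsilon=t=0$.

The proof follows the level-by-level viewpoint of Malgrange–Ramis [MR] and Ramis–Sibuya [RS]. It also uses a Dunford integral in the manner of Da Prato–Grisvard [DG], and an optimally stopped iteration in the manner of Neishtadt [N]. The versions needed are proved here.

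## 2. Statements

### The equation

Let $X,Y$ be complex Banach spaces. Fix real numbers and integers
$$0<a_1<\dots<a_q,\qquad 0<b_1\le\dots\le b_q,\qquad 1\le n_0\le n_1\le\dots\le n_q=n.$$
Put $\mu_0=t^{-1}$, $\mu_j=\epsilon^{a_j}t^{b_j}$ for $1\le j\le q$, and $n_{-1}=0$. Define monomials by $m_0=1$ and
$$m_l=m_{l-1}\mu_j\qquad(n_{j-1}<l\le n_j).$$
Assume that each $m_{n_j}$ has integer exponents. Let $\tilde m_l$ be $m_l$ with its exponents rounded up, and set
$$\mathcal D_l=\tilde m_l\,t^l\partial_t^l .$$
Thus $\mathcal D_l=\partial_t^l$ for $l\le n_0$. We allow $n_j=n_{j-1}$, which accommodates a level present only in the forcing term.

Let $L_l,K_l$ be bounded operators on $X$, with $L_{n_0},\dots,L_{n_{q-1}}$ invertible. Write
$$\mathcal Lu=\sum_{l=0}^nL_l\mathcal D_lu,\qquad \mathcal Ku=(K_l\mathcal D_lu)_{0\le l\le n}.$$
We study
$$
E(f,u):=\mathcal Lu-F(f,\mathcal Ku)=0. \tag{E}
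$$
Here $F(f,y)$ is an $X$-valued holomorphic map near $0\in Y\times X^{n+1}$, with $F(0)=0$ and $\partial_yF(0)=0$. The function $f(\epsilon,t)$ tends to $0$ at the origin. Explicit dependence on $(\epsilon,t)$ is included by making these variables components of $f$.

The conditions on $F$ are a normalization. Subtracting from $u$ a polynomial in $t$ of degree $n_0$ moves the base point of a holomorphic equation to $0$, and the $L_l$ are then its partial derivatives there. One may take all $K_l=I$ when $L_n$ is invertible.

Given $\hat f\in Y[[\epsilon,t]]$ with $\hat f(0)=0$, equation (E) has a unique formal solution $\hat u=\partial_t^{-n_0}\hat v$ with $\hat v(0)=0$, where integration is from $t=0$. Indeed, (E) expresses each homogeneous part of $L_{n_0}\hat v$ through parts of lower total degree.

### Regular directions

For $1\le j\le q$, put
$$\mathcal E_j=\{l:n_{j-1}\le l\le n_j,\ \tilde m_l=m_l\},\qquad P_j(\lambda)=\sum_{l\in\mathcal E_j}L_l\lambda^l .$$
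A direction $d$ is **regular for level $j$** if $P_j(\lambda)$ is invertible for all $\lambda\ne0$ with $\arg\lambda=d$.

If $j=q$ and $L_n$ is not invertible, we require more. Invertibility must hold in an open sector around this ray, and as $\lambda\to\infty$ in that sector,
$$
\begin{aligned}
\lambda^lL_lP_q^{-1}&=O(1)&&(l\in\mathcal E_q),\\
\lambda^lL_lP_q^{-1}&=O(1/\lambda)&&(l\notin\mathcal E_q),\\
\lambda^lK_lP_q^{-1}&=O(1/\lambda)&&(0\le l\le n).
\end{aligned} \tag{2}
$$
This case is needed for (1) when $\deg Q>\deg R$. In all cases the regular directions form an open set.

### Summability

Let $A_1\supset\dots\supset A_q$ be compact intervals with $|A_j|\ge\pi/a_j$. A Banach-valued function of $\epsilon$ is an **$(a_1,\dots,a_q)$-sum** on these intervals if it equals $\sum g_j$, where $g_j$ is holomorphic with a Gevrey expansion of order $1/a_j$ on an open sector containing the directions $A_j$. If $|A_1|\ge2\pi$, these expansions may be in a root of $\epsilon$, as usual.

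Summability *in direction $\alpha_0$* means that $A_j=\{|\alpha-\alpha_0|\le\pi/(2a_j)\}$. For $q=2$ this is the notion in [LM2, Definition 10]. We use the standard fact that such a sum is determined by its asymptotic series and the intervals [B, Chapter 10].

A **$\mu_j$-sum in direction $d$** is a function $\Phi(T)(\epsilon,t)$ of the following kind. The monomial $T$ has integer exponents and $T^k=\mu_j$. The function $\Phi$ is a $k$-sum in direction $d/k$, with values in the bounded holomorphic functions on a bidisc. Every holomorphic germ is an example.

We write $H^\infty$ for spaces of bounded holomorphic functions.

**Theorem A.** *Assume*
$$
2\,\frac{b_j}{b_{j+1}}\le1+\frac{a_j}{a_{j+1}}\qquad(1\le j<q). \tag{A}
$$
*Suppose that $d_j=a_j\alpha_0+b_j\tau_0$ is regular for level $j$, for every $j$. Let $f=\sum f_j$ tend to $0$ at the origin, where $f_j$ is a $\mu_j$-sum in direction $d_j$.*

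*Then the coefficients of $\hat u$, as a series in $\epsilon$, are holomorphic on a common disc in $t$. For a small sector $\mathcal T$ around $\arg t=\tau_0$, this series is $(a_1,\dots,a_q)$-summable in direction $\alpha_0$ in $H^\infty(\mathcal T,X)$. Its sum solves (E) and is $o(t^{n_0})$.*

Condition (A) holds whenever $b_j/a_j$ is nondecreasing, in particular when the $\mu_j$ are powers of one monomial. Theorem 3 below also covers multidirections and wider sectors.

**Theorem B.** *Let $q=2$, let the $a_j,b_j$ be integers, and suppose that (A) fails. There exist $\omega\in(0,\pi/2)$ and a $\mu_1$-sum $f$ in direction $0$ with the following property. The scalar problem*
$$
e^{i\omega}\partial_tu-\mu_2\,t\partial_t^2u=f,\qquad u|_{t=0}=0, \tag{3}
$$
*satisfies all other hypotheses of Theorem A with $\alpha_0=\tau_0=0$. However, $\hat u$ is not $(a_1,a_2)$-summable in direction $0$ in $H^\infty(\mathcal T)$, for any sector $\mathcal T$ around $\arg t=0$.*

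**Corollary C.** *Let $1\le k_1<k_2$ and $n\ge2$ be integers, and let $H=\{|\operatorname{Im}z|<\beta\}$. In (1), assume:*

1. *$Q,R$ have no zeros on $i\mathbb R$, and $\deg R_l\le\deg R\le\deg Q$.*
2. *$\Delta_l\ge k_2(l-1)$ and $\Delta_l'\ge(k_2+1)(l-1)$ are integers, and for each $l$ at least one inequality is strict.*
3. *$G=G(t,z,\epsilon,u,\dots,\partial_z^{\deg Q}u)$ is bounded and holomorphic for $z\in H$ and the other variables near $0$.*
4. *$f=\Phi(\epsilon t)$, where $\Phi$ is a $k_1$-sum in direction $d$ with values in the bounded holomorphic functions of $z\in H$ and small $t,\epsilon$.*
5. *For $m\in\mathbb R$, $\arg(Q(im)/R(im))$ stays at positive distance from $k_2(n-1)d$ modulo $2\pi$.*

*Then, for every $\tau_0$, the formal solution is $(k_1,k_2)$-summable in $\epsilon$ in direction $d-\tau_0$ in $H^\infty(\mathcal T\times H)$, where $\mathcal T$ is a small sector around $\arg t=\tau_0$. Its sum solves (1).*

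## 3. Multisums in two variables

Points $p=(\epsilon,t)$ lie on the product of two Riemann surfaces of the logarithm. Write $(\alpha,\tau)=(\arg\epsilon,\arg t)$. Let $B_\rho(p)$ be the polydisc of radius $\rho$ about $p$ in the coordinates $(\log\epsilon,\log t)$. For fixed $\rho$, each monomial on $B_\rho(p)$ is comparable to its value at $p$.

For compact $\Pi\subset\mathbb R^2$, "near $\Pi$" means that $|\epsilon|$, $|t|$ and the distance from $(\alpha,\tau)$ to $\Pi$ are sufficiently small. Constants $c,C>0$ are uniform and may change from line to line. The symbol $o(1)$ refers to $|\epsilon|+|t|\to0$. We put $\mu_{q+1}=0$ and $e^{-c/0}=0$.

Two elementary facts will be used repeatedly.

- Any monomial factor can be absorbed in $e^{-c/|\mu_j|}$, $j\ge1$, by decreasing $c$.
- If $u$ is holomorphic and $o(t^{n_0})$ on a disc of fixed radius in $\log t$, then $\mathcal D_lu=o(1)$ at its centre. This follows from Cauchy's estimates and $|\tilde m_l|\le|t|^{-n_0}$.

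Fix compact intervals $I_j,\Theta_j$ such that the parallelograms
$$
\Pi_j=\{(\alpha,\tau):\alpha\in I_j,\ \operatorname{dist}(a_j\alpha+b_j\tau,\Theta_j)\le\pi/2\}
$$
satisfy $\Pi_1\supset\dots\supset\Pi_q$.

**Definition.** A function $g$ near $\Pi_q$ is a **$\Pi$-sum** if there are bounded functions $g^0,\dots,g^q=g$, not necessarily continuous, with the following properties.

- **(S$_0$)** The function $g^0$ is single-valued for small nonzero $\epsilon,t$. On every small bidisc $\mathbb D$ centred at $0$, it is within $C\exp(-c/\sup_{\mathbb D}|\mu_1|)$ of a holomorphic function on $\mathbb D$.
- **(S$_j$)**, $1\le j\le q$. Near $\Pi_j$ we have $g^j-g^{j-1}=O(e^{-c/|\mu_j|})$. For a fixed $\rho$ and every $p$ near $\Pi_j$, the function $g^j$ is within $Ce^{-c/|\mu_{j+1}|}$ of a holomorphic function on $B_\rho(p)$.

In particular, $g$ is holomorphic. Finite sums and tuples of $\Pi$-sums are $\Pi$-sums.

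**Example.** If $\Theta_j=\{d\}$, a $\mu_j$-sum $g\sim\sum\Phi_\nu T^\nu$ in direction $d$ is a $\Pi$-sum. Take $g^i=g$ for $i\ge j$, and
$$g^i=\sum_{\nu<c/|\mu_j|}\Phi_\nu T^\nu\qquad(i<j).$$
For small $c$, the Gevrey bounds make each retained term $O(2^{-\nu})$ and the remainder $O(e^{-c'/|\mu_j|})$. The required holomorphic approximant on $\mathbb D$ is the sum over $\nu<c/\sup_{\mathbb D}|\mu_j|$.

**The series of a $\Pi$-sum.** By (S$_0$), $g^0$ has a limit at the origin, and all $g^j$ share it. Let $h_i$ be the approximant on $\{|\epsilon|<2^{-i},|t|<r\}$, with $r$ fixed. Then $h_{i+1}-h_i=O(2^{-Ni})$ for every $N$.

By Cauchy's estimates, the Taylor coefficients of $h_i$ in $\epsilon$ converge uniformly on $|t|<r$. Telescoping shows that the Taylor remainders of order $N$ are at most $C_N|\epsilon|^N$, uniformly in $i$. Hence all $g^j$ have the same asymptotic series $\hat g$ in $\epsilon$, with coefficients holomorphic on $|t|<r$.

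**Lemma 1 (patching).** *Let $U$ be an open subset of a half-strip $\{\operatorname{Re}\zeta>0,\ |\operatorname{Im}\zeta|<C\}$, and let $V$ be an open set of parameters. Suppose that, for every $\zeta_0\in U$, a function $g$ is within $\vartheta e^{-\operatorname{Re}\zeta}$ of a holomorphic function on $V\times\{\zeta\in U:|\zeta-\zeta_0|<\rho\}$. Then $g$ is within $C'\vartheta$ of a holomorphic function on $V\times U$, where $C'$ depends only on $C$ and $\rho$.*

*Proof.* Take a smooth partition of unity $\chi_i(\zeta)$ with supports of diameter less than $\rho$, bounded overlap and bounded gradients. Let $g_i$ be the corresponding approximants, and put $G=\sum\chi_ig_i$. Both $G-g$ and $\partial_{\bar\zeta}G=\sum(\partial_{\bar\zeta}\chi_i)(g_i-g)$ are $O(\vartheta e^{-\operatorname{Re}\zeta})$. Subtract from $G$ the function
$$\frac1\pi\iint_U\frac{\partial_{\bar\xi}G(\xi)}{\zeta-\xi}\,dA(\xi).$$
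It is $O(\vartheta)$, is holomorphic in the parameters, and has the same $\bar\zeta$-derivative as $G$. ∎

**Proposition 2.** *Let $g$ be a $\Pi$-sum. Let $A_1\supset\dots\supset A_q$ and $J$ be compact intervals with $|A_j|\ge\pi/a_j$ and $A_j\times J\subset\Pi_j$. Then $g$ is the $(a_1,\dots,a_q)$-sum of $\hat g$ on these intervals in $H^\infty(\mathcal T,X)$, for some sector $\mathcal T$ containing the directions $J$. If the $b_j$ are distinct, the same holds with $\epsilon$ and $t$ exchanged.*

*Proof.* Passing to a root of $\epsilon$ if necessary, assume $|A_1|<2\pi$. Put $e_j=\exp(-c|\epsilon|^{-a_j})$ and $e_{q+1}=0$, so that $e^{-c/|\mu_j|}=O(|t|e_j)$ after adjusting constants.

Let $\arg\epsilon_0$ be near $A_j$. Lemma 1 with $\zeta=-\log t$ gives an $H^\infty(\mathcal T,X)$-valued holomorphic function, on a disc of fixed radius $\rho$ about $\log\epsilon_0$, that is within $O(e_{j+1})$ of $g^j$. For $j=0$, such approximants exist in all directions by (S$_0$). We take $\rho$ small.

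Take a partition of unity $\chi_i$ on the punctured $\epsilon$-disc, subordinate to such discs with centres $\epsilon_i$, with bounded overlap and bounded gradients in $\log\epsilon$. Let $j(i)$ be the largest $j$ with $\operatorname{dist}(\arg\epsilon_i,A_j)<3\rho$, or $0$ if there is none. Let $G_i$ be the approximant of $g^{j(i)}$, and put $G=\sum\chi_iG_i$.

Let $S_0$ be a small punctured disc, and let $S_j\subset S_0$ be the sector of directions within $2\rho$ of $A_j$. On $S_j$, only indices with $j(i)\ge j$ contribute. Hence $\bar\partial G=O(e_{j+1})$ on $S_j$, and $G=g$ on $S_q$. Set
$$g_j(\epsilon)=\frac1\pi\iint_{S_{j-1}\setminus S_j}\frac{\bar\partial G(\xi)}{\epsilon-\xi}\,dA(\xi).$$
Then $G-\sum g_j$ is bounded and holomorphic on $S_0$, so it extends across $0$.

The function $g_j$ is holomorphic on $S_j$. When $\arg\epsilon$ is within $\rho$ of $A_j$, we have $|\epsilon-\xi|\ge c|\xi|$ in the integral. Expanding the kernel to order $N$ leaves a remainder bounded by
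$$C|\epsilon|^N\iint_{S_0} e^{-c|\xi|^{-a_j}}|\xi|^{-N-1}dA\le C^{N+1}\Gamma(1+N/a_j)|\epsilon|^N .$$
This gives the required decomposition. The argument is symmetric in the two variables. ∎

Our general result is the following.

**Theorem 3.** *Suppose that every direction in $\Theta_j$ is regular for level $j$, for all $j$, and that $f=o(1)$ is a $\Pi$-sum. Then (E) has a solution $u=o(t^{n_0})$ that is a $\Pi$-sum. Its series is $\hat u$.*

**Theorem 3 implies Theorem A.** Take $I_j=\{|\alpha-\alpha_0|\le\pi/(2a_j)\}$ and $\Theta_j=\{d_j\}$. Measure angles from $(\alpha_0,\tau_0)$, and put $a=a_j/a_{j+1}$ and $b=b_j/b_{j+1}$. On $\Pi_{j+1}$,
$$|a_j\alpha+b_j\tau|=\big|b(a_{j+1}\alpha+b_{j+1}\tau)+(a-b)a_{j+1}\alpha\big|\le(b+|a-b|)\frac\pi2.$$
By (A), $b+|a-b|=\max(a,2b-a)\le1$. So the $\Pi_j$ are nested. Now apply the Example, Theorem 3, and Proposition 2 with $A_j=I_j$ and $J=\{\tau_0\}$. ∎

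## 4. Two tools

### An iteration with loss of domain

Let $(\Omega_s)_{s_0\le s\le s_0+1}$ be decreasing open sets, either in $(\epsilon,t)$-space or in a fibre $\epsilon=\text{const}$. Let $w>0$ be a continuous weight, and put $\|h\|_s=\sup_{\Omega_s}\|h\|/w$.

Let $S$ be a linear map taking holomorphic functions of finite norm on $\Omega_s$ to holomorphic functions on $\Omega_s$, and commuting with restrictions. Suppose that, for some $\delta\in[0,\tfrac12]$,
$$
\|\mathcal LSh-h\|_{s+\delta}\le\tfrac14\|h\|_s,\qquad \|\mathcal KSh\|_{s+\delta}\le C_0\|h\|_s. \tag{4}
$$

**Lemma 4.** *There is $\vartheta_0>0$, depending only on $F$ and $C_0$, with the following property. Let $\tilde f,\tilde u$ be holomorphic on $\Omega_{s_0}$ and let $\varrho\ge0$. Assume that $\|\tilde f\|$, $\|\mathcal K\tilde u\|$ and $\varrho w$ are pointwise at most $\vartheta_0$. Put $\mathcal N(h)=E(\tilde f,\tilde u+Sh)$.*

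*(a) If $\|\mathcal N(0)\|_{s_0}\le\varrho/2$, there is $h$ with*
$$\|h\|_{s_0+1}\le\varrho,\qquad\|\mathcal KSh\|_{s_0+1}\le C_0\varrho,\qquad\|\mathcal N(h)\|_{s_0+1}\le2\varrho\,2^{-1/\delta}.$$

*(b) If $\|h\|_{s_0}\le\varrho$ and $\|\mathcal N(h)-\mathcal N(0)\|_{s_0}\le\vartheta$, then $\|h\|_{s_0+1}\le2\vartheta+2\varrho\,2^{-1/\delta}$.*

*Proof.* Put $\Psi(h)=h-\mathcal N(h)$. Since $\partial_yF(0)=0$, for small $\vartheta_0$ the estimates (4) give
$$\|\Psi(h)-\Psi(h')\|_{s+\delta}\le\tfrac12\|h-h'\|_s\qquad\text{when }\|h\|_s,\|h'\|_s\le\varrho.$$

For (a), let $h_0=0$ and $h_{k+1}=\Psi(h_k)$. Inductively, $\|h_{k+1}-h_k\|_{s_0+(k+1)\delta}\le2^{-k-1}\varrho$. Also $\mathcal N(h_k)=h_k-h_{k+1}$. Take $h=h_k$ with $k+1=\lfloor1/\delta\rfloor$, or pass to the limit if $\delta=0$.

For (b), the identity $h=\Psi(h)-\Psi(0)+\mathcal N(h)-\mathcal N(0)$ gives $\|h\|_{s+\delta}\le\frac12\|h\|_s+\vartheta$. Iterate this inequality. ∎

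### A functional calculus on cones

Fix a small $\eta>0$ and any $\gamma>0$. For $x_0\ge1$ and $1\le s\le7$, put
$$\mathcal C_s=\{x:|\arg(x-sx_0)|<\pi/2-s\eta\}.$$
On these cones, $|x|\ge x_0$ and $\operatorname{Re}x\ge|x|\sin\eta$.

If $x=(s+\delta)x_0+y\in\mathcal C_{s+\delta}$, its distance to each boundary line of $\mathcal C_s$ is at least $\delta x_0\cos(s\eta)+|y|\sin(\delta\eta)$. Therefore
$$
x\in\mathcal C_{s+\delta}\ \Longrightarrow\ \{x':|x'-x|<c\delta|x|\}\subset\mathcal C_s, \tag{5}
$$
with $c$ depending only on $\eta$.

Let $\mathcal H_s$ be the space of holomorphic $h:\mathcal C_s\to X$ with finite norm for the weight $w=e^{-\gamma\operatorname{Re}x}$. Put
$$D=-\partial_x,\qquad \Sigma=\gamma/2+\{|\arg\lambda|\le8\eta\}.$$

**Lemma 5.** *To each polynomially bounded, operator-valued holomorphic function $N$ near $\Sigma$ one can assign, linearly in $N$, a map $N(D)$ from $\mathcal H_s$ to holomorphic functions on $\mathcal C_s$. It commutes with restrictions, preserves holomorphic dependence on parameters, and has these properties.*

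1. *If $N=\text{const}+O(1/\lambda)$, then $N(D)$ is bounded on $\mathcal H_s$. The bound depends only on $\eta$, $\gamma$ and the bounds on $N$.*
2. *For an operator polynomial $P$, $P(D)$ has its usual meaning, and $P(D)N(D)=(PN)(D)$.*
3. *$N(D)P(D)y=(NP)(D)y$ if $y,Dy,\dots,D^{\deg P}y\in\mathcal H_s$.*

*Proof.* For $|\arg(\lambda-\gamma)|>7\eta$, define
$$\mathcal R(\lambda)h(x)=-\int_0^{\infty e^{i\phi}}e^{\lambda\xi}h(x+\xi)\,d\xi,$$
where $|\phi|\le\pi/2-7\eta$ and $\operatorname{Re}((\lambda-\gamma)e^{i\phi})<0$. These translations preserve every $\mathcal C_s$. By Cauchy's theorem the choice of $\phi$ does not matter.

The operator $\mathcal R(\lambda)$ is holomorphic in $\lambda$, commutes with $D$, and satisfies $(\lambda-D)\mathcal R(\lambda)=I$. For $|\arg(\lambda-\gamma)|\ge8\eta$, a suitable $\phi$ gives $\|\mathcal R(\lambda)\|\le(|\lambda-\gamma|\sin\eta)^{-1}$.

For $N=O(1/\lambda)$, define the bounded operator
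$$N(D)=\frac1{2\pi i}\int_{\partial\Sigma}N(\lambda)\mathcal R(\lambda)\,d\lambda .$$
If $N=O(\lambda^{-2})$, then $\int_{\partial\Sigma}N=0$, so $DN(D)=(\lambda N)(D)$. Closing the contour outside $\Sigma$ gives $(\lambda^{-1})(D)=-\mathcal R(0)$, and hence $D\,(\lambda^{-1})(D)=I$.

For general $N$, the operator $D^k(\lambda^{-k}N)(D)$ is therefore independent of $k$ once $\lambda^{-k}N=O(1/\lambda)$. Take it as the definition of $N(D)$. Then $1(D)=I$ and $DN(D)=(\lambda N)(D)$. The three properties follow, since $\mathcal R(\lambda)$ also commutes with constant operators. ∎

## 5. Proof of Theorem 3

We construct $u^0,\dots,u^q$ satisfying (S$_0$), …, (S$_q$) and the following statement.

**(H$_j$)** Near $\Pi_j$ we have $u^j=o(t^{n_0})$. For a fixed $\rho$ and each $p$ near $\Pi_j$, there is a holomorphic $u_p$ on $B_\rho(p)$ with
$$\|u^j-u_p\|+\|E(f^j,u_p)\|\le Ce^{-c/|\mu_{j+1}|}.$$

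Here $\Pi_0=\Pi_1$. Statement (H$_q$) says that $u^q$ is an exact holomorphic solution.

### Level zero

Let $\mathbb D=\{|\epsilon|<r',|t|<r\}$ be small. Put
$$\kappa=\sup_{\mathbb D}|\mu_1|,\qquad \Omega_s=\{|\epsilon|<r',\ |t|<(4-s)r\}\quad(1\le s\le3).$$
Take $w=1$ and $S=\partial_t^{-n_0}L_{n_0}^{-1}$.

For $l<n_0$, the operator $\mathcal D_lS$ has norm $O(r)$. For $l=n_0$, it equals $L_{n_0}^{-1}$. For $l>n_0$, we have $|\tilde m_lt^{n_0}|\le|\mu_1|^{l-n_0}$, so Cauchy's estimates give
$$\|\mathcal D_lSh\|_{s+\delta}\le C(\kappa/\delta)^{l-n_0}\|h\|_s.$$
Thus (4) holds with $\delta=C_1\kappa$, for a large fixed $C_1$ and all small $\mathbb D$.

Let $\tilde f$ be the approximant of $f^0$ on $\Omega_1$. Apply Lemma 4(a) on $[1,2]$ with $\tilde u=0$ and $\varrho=2\sup\|F(\tilde f,0)\|=o(1)$. We obtain $u_{\mathbb D}=Sh_{\mathbb D}$ on $\Omega_2$, with
$$h_{\mathbb D}=o(1),\qquad\mathcal Ku_{\mathbb D}=o(1),\qquad E(f^0,u_{\mathbb D})=O(e^{-c/\kappa}).$$

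If $\mathbb D'\subset\mathbb D$, apply Lemma 4(b) on $[2,3]$, for the domains of $\mathbb D'$, with $\tilde u=u_{\mathbb D'}$ and $h=h_{\mathbb D}-h_{\mathbb D'}$. It gives $u_{\mathbb D}-u_{\mathbb D'}=O(e^{-c/\kappa})$ on $\mathbb D'$.

Define $u^0(p)=u_{\mathbb D(p)}(p)$, where $\mathbb D(p)$ has radii $2|\epsilon|$ and $2|t|$. Then $u^0-u_{2\mathbb D}=O(e^{-c/\kappa})$ on every small $\mathbb D$. This proves (S$_0$) and (H$_0$).

### From level $j-1$ to level $j$

We correct $u^{j-1}$ on cones of opening slightly less than $\pi$ in the variable $1/\mu_j$. These cones are narrow enough for Lemma 1 to apply with an exponential weight. They are also wide enough for the correction to be unique up to the next level.

**Step 1: charts.** Choose $\eta$ so small that all directions within $20\eta$ of $\Theta_j$ are regular, with (2) uniform where it is required. Require also that (H$_{j-1}$) and the properties of $f^j$ hold at all small points with
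$$\operatorname{dist}(\alpha,I_j)\le20\eta,\qquad\operatorname{dist}(\arg\mu_j,\Theta_j)\le\pi/2+20\eta.$$

Consider a small point $p$ satisfying these inequalities strictly, with $\eta$ in place of $20\eta$. Let $d$ be the point of $\Theta_j+[-9\eta,9\eta]$ nearest to $\arg\mu_j(p)$. Put
$$x=\frac{e^{id}}{b_j\mu_j},\qquad x_0=\frac{|x(p)|\sin\eta}{7},\qquad\kappa=|\mu_{j+1}(p)|.$$
For a small fixed $\rho_1$, let
$$\Omega_s=\Omega_s(p)=\{|\log(\epsilon/\epsilon(p))|<\rho_1,\ x\in\mathcal C_s\}.$$
Since $|\arg x(p)|<\pi/2-8\eta$, we have $p\in\Omega_7$.

On $\Omega_1$, both $|\epsilon|$ and $|t|$ are at most a constant times their values at $p$. In particular $|\mu_{j+1}|\le C\kappa$ there. All estimates below are uniform in $p$.

**Step 2: holomorphic approximations.** Apply Lemma 1, with $\zeta=\log x$, to $e^{\gamma_0x}u^{j-1}$ and $e^{\gamma_0x}f^j$, for a small $\gamma_0>0$. For the second function, use $|\mu_{j+1}|\le\min(C\kappa,|\mu_j|)$. We obtain holomorphic $\tilde u,\tilde f$ on $\Omega_1$ with
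$$
\tilde u-u^{j-1}=O(e^{-c|x|}),\qquad \tilde f-f^j=O(e^{-c/\kappa}e^{-c|x|}). \tag{6}
$$
Compare $\tilde u$ with the local approximants in (H$_{j-1}$). By (5), Cauchy's estimates and $f^j-f^{j-1}=O(e^{-c|x|})$, we get
$$
\mathcal K\tilde u=o(1),\qquad E(\tilde f,\tilde u)=O(e^{-c|x|})\qquad\text{on }\Omega_2. \tag{7}
$$

**Step 3: an approximate inverse.** Fix any $\gamma>0$, and use the weight $w=e^{-\gamma\operatorname{Re}x}$. Set
$$\sigma=\mu_j^{n_j}/m_{n_j},\qquad M(\lambda)=P_j(e^{id}\lambda)^{-1},\qquad S=\sigma M(D).$$
The monomial $\sigma$ has nonnegative exponents. Also $M=O(1/\lambda)$ on $\Sigma$. When $L_{n_j}$ is not invertible, this follows from (2) with $l=n_{q-1}\ge1$. Hence $S$ is bounded.

We claim that (4) holds with $\delta=C_1\kappa$, for a large fixed $C_1$ and all small $p$. Since $t\partial_t=b_jxD$, there are constants $c_{lk}$ such that
$$
\mathcal D_lSh=r_le^{ild}\Big(D^l+\sum_{k<l}c_{lk}x^{k-l}D^k\Big)M(D)h,\qquad r_l=\tilde m_l\,\sigma\,\mu_j^{-l}. \tag{8}
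$$
The ordering of the exponents gives:

- $r_l=1$ for $l\in\mathcal E_j$;
- $r_l=o(1)$ for all other $l\le n_j$;
- $|r_l|\le|\mu_{j+1}/\mu_j|^{l-n_j}$ for $l>n_j$.

By Lemma 5, the leading terms of (8) with $l\in\mathcal E_j$ contribute exactly $h$ to $\mathcal LSh$.

Every other term of $\mathcal LSh$ with $l\le n_j$ is a bounded operator applied to $h$, multiplied by a factor $o(1)$. Boundedness follows from Lemma 5. Indeed, either $L_{n_j}$ is invertible, in which case $\lambda^{n_j}M=\text{const}+O(1/\lambda)$, or (2) applies. For the same reason $K_l\mathcal D_lS$ is bounded for $l\le n_j$. This proves the claim when $j=q$, with $\delta=0$.

If $j<q$, then $L_{n_j}$ is invertible, so $D^kM(D)$ is bounded for $k\le n_j$. Apply (5) and Cauchy's estimates to the bounded function $e^{\gamma x}D^{n_j}M(D)h$. For $l>n_j$, this gives
$$
\|\mathcal D_lSh\|_{s+\delta}\le C\sup_{\Omega_1}\left[\Big|\frac{\mu_{j+1}}{\mu_j}\Big|\Big(1+\frac1{\delta|x|}\Big)\right]^{l-n_j}\|h\|_s\le C\Big(o(1)+\frac1{C_1}\Big)^{l-n_j}\|h\|_s .
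$$
The claim follows.

**Step 4: correction.** Choose $\gamma$ so small that the residual in (7) has uniformly bounded weighted norm. Since $\sup w\le e^{-\gamma x_0}=o(1)$, Lemma 4(a) applies on $[2,3]$ with a fixed $\varrho$. Together with (6), it gives a holomorphic $u_p=\tilde u+Sh$ on $\Omega_3(p)$ such that
$$
u_p-u^{j-1}=O(e^{-c|x|}),\qquad E(f^j,u_p)=O(e^{-c/\kappa}e^{-c|x|}). \tag{9}
$$
Define $u^j(p)=u_p(p)$. Then $u^j-u^{j-1}=O(e^{-c/|\mu_j|})$, and $u^j=o(t^{n_0})$.

**Step 5: neighbouring corrections agree.** Let $p'\in B_{\rho_2}(p)$. The coordinates $x/x_0$ of the charts at $p$ and $p'$ differ by a constant factor $1+O(\rho_2)$. By (5), for a small fixed $\rho_2$ we have $p'\in\Omega_6(p)$, and
$$\Omega_4(p)\subset\Omega_3(p')\qquad\text{on the fibre }\epsilon=\epsilon(p').$$
Work on this fibre, in the chart of $p$. The two values of $\kappa$ are comparable.

Put $y=\sigma^{-1}(u_{p'}-u_p)$ and $h=P_j(e^{id}D)y$. By (9) and Cauchy's estimates, $y,Dy,\dots,D^ny$ are $O(e^{-c|x|})$ on $\Omega_5$. There we also have $\mathcal Ku_p,\mathcal Ku_{p'}=o(1)$ and, by (6) and (9),
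$$E(\tilde f,u_{p'})-E(\tilde f,u_p)=O(e^{-c/\kappa}e^{-c|x|}).$$

Use Step 3 again, with a new $\gamma$ smaller than these constants $c$. Then $\|h\|_5\le C$, and Lemma 5(3) gives $u_{p'}=u_p+Sh$. Lemma 4(b) on $[5,6]$, with base function $u_p$, yields $\|h\|_6=O(e^{-c/\kappa})$. Hence
$$u^j(p')-u_p(p')=O(e^{-c/\kappa}).$$
With (9), this proves (S$_j$) and (H$_j$), and completes the induction.

The function $u=u^q$ is therefore a $\Pi$-sum solving (E). Taking asymptotic expansions in $\epsilon$ shows that its series solves the formal equation. This series is divisible by $t^{n_0}$, because every $u_{\mathbb D}$ is. The quotient has no constant term, because $u^0=o(t^{n_0})$. By formal uniqueness the series is $\hat u$. ∎

## 6. Proof of Corollary C

Take $X=H^\infty(H)$. We use the Carlson–Beurling inequality: if $r,r'\in L^2(\mathbb R)$, then $r$ is the Fourier transform of a function with $L^1$ norm at most $C(\|r\|_2\|r'\|_2)^{1/2}$.

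Consequently, every rational symbol that is bounded on $\mathbb R$ acts boundedly on $X$, by convolution with a finite measure in the real direction. In particular, the operators
$$W=R(\partial_z)/Q(\partial_z),\qquad R_l(\partial_z)/R(\partial_z),\qquad\partial_z^k/Q(\partial_z)\quad(k\le\deg Q)$$
are bounded.

Choose $n_0=n_1=1$, $n_2=n$ and $\mu_j=(\epsilon t)^{k_j}$. Condition (A) holds. For $U=Q(\partial_z)u$, equation (1) becomes
$$\mathcal D_1U-W\mathcal D_nU=\sum_{l=1}^{n-1}c_l(\epsilon,t)\frac{R_l(\partial_z)}{R(\partial_z)}W\mathcal D_lU+\mathcal G(\epsilon,t,U)+f.$$
The $c_l$ are monomials vanishing at the origin, and $\mathcal G$ is holomorphic near $0\in\mathbb C^2\times X$.

Subtract $t(\mathcal G(0)+f(0))$ from $U$. The result has the form (E), with forcing $(\epsilon,t,f-f(0))$ and
$$L_0=-\partial_U\mathcal G(0),\quad L_1=I,\quad L_n=-W,\qquad K_0=I,\quad K_l=W\ \ (1\le l<n).$$
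All other $L_l$ vanish, and $K_n=0$. Thus $P_1=\lambda I$ and $P_2=\lambda(I-\lambda^{n-1}W)$. It remains to check that $k_2d$ is regular for level 2.

Put $B(m)=Q(im)/R(im)$, $\Lambda=\lambda^{n-1}$ and $\nu=\deg Q-\deg R$. By hypothesis 5,
$$|B-\Lambda|\ge c(|B|+|\Lambda|)$$
for $\lambda$ in a sector around the direction $k_2d$. Hence $P_2(\lambda)$ is invertible there. If $\nu=0$, then $W$ is invertible and nothing more is needed.

If $\nu\ge1$, the symbol $r=\Lambda/(B-\Lambda)$ satisfies, for $|\Lambda|\ge1$,
$$|r|\le\frac{C|\Lambda|}{|m|^\nu+|\Lambda|},\qquad|r'|\le\frac{C|\Lambda|(1+|m|)^{\nu-1}}{(|m|^\nu+|\Lambda|)^2}.$$
Therefore $\|r\|_2^2\le C|\Lambda|^{1/\nu}$ and $\|r'\|_2^2\le C|\Lambda|^{-1/\nu}$, so $r$ acts with uniformly bounded norm. The operators $\lambda^nWP_2^{-1}$ and $\lambda P_2^{-1}$ have symbols $r$ and $1+r$. This gives (2), and Theorem A applies. ∎

**Comparison with [LM2].** The hypotheses of [LM2, Theorem 1] imply conditions 1–5 for each of its directions $d=\mathfrak d_p$, on each of its strips $H_{\beta'}$. In particular, they require $\Delta_l'>(k_2+1)(l-1)$ and $\Delta_l\ge\Delta_l'-l+1$, which imply condition 2.

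For fixed $\epsilon$, their solution $u^{\mathfrak d_p}$ is the multisum in $t$ of the unique formal solution in $t$ [LM2, Proposition 15 and the remark after its proof]. By Proposition 2, so is ours. The two therefore coincide near the origin. Thus every $u^{\mathfrak d_p}$ is a multisum in $\epsilon$ in the sense of Corollary C, whether or not their Assumption 5 holds.

**An example with $q$ levels.** Let $1\le k_1<\dots<k_q$ be integers. Let $Q_0,\dots,Q_q$ have the same degree and no zeros on $i\mathbb R$. With $G$ as in Corollary C for $Q=Q_0$, the same reduction applies to
$$\sum_{j=0}^q(\epsilon t)^{k_1+\dots+k_j}\,t^jQ_j(\partial_z)\partial_t^{j+1}u=G,\qquad u|_{t=0}=0.$$
Here $n_j=j+1$ and $P_j=\lambda^j(Q_{j-1}+\lambda Q_j)/Q_0$. The formal solution is $(k_1,\dots,k_q)$-summable in $\epsilon$ in direction $d-\tau_0$ whenever, for each $j$, $\arg(-Q_{j-1}/Q_j)$ stays away from $k_jd$ on $i\mathbb R$.

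## 7. Proof of Theorem B

Put $a=a_1/a_2$ and $b=b_1/b_2$. Since (A) fails, $2b-a>1$ and $a<b\le1$. Choose $\psi\in(\pi/2,\pi)$ and $\omega\in(0,\pi/2)$ with
$$
\psi+b\omega<(2b-a)\pi/2. \tag{10}
$$
Set
$$\lambda_0=e^{i\omega},\qquad Z_k=2^{bk}e^{i\psi},\qquad\varphi(Z)=\sum_{k\ge0}\frac{e^{-|Z_k|}}{Z-Z_k},\qquad f=\varphi(1/\mu_1).$$
On a sector slightly larger than $|\arg\mu_1|\le\pi/2$, we have $|1-\mu_1Z_k|\ge c$. Also $\sum_ke^{-|Z_k|}|Z_k|^N\le C2^NN!$. Expanding the geometric series shows that $f$ is a $\mu_1$-sum in direction $0$, vanishing at the origin.

Equation (3) has $n_0=n_1=1$, $n_2=2$, $P_1=\lambda_0\lambda$ and $P_2=\lambda(\lambda_0-\lambda)$. So direction $0$ is regular for both levels.

Suppose that $\hat u$ has a multisum $u$ as in the statement. By uniqueness of multisums, $u$ solves (3) for small $t>0$ and small $\epsilon$ with $|\arg\epsilon|<\pi/(2a_2)$. Moreover $v=\partial_tu=O(1/t)$, by Cauchy's estimate. We show that this forces a certain Laplace transform to extend across a natural boundary.

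**The Laplace transform.** For $t>0$, put
$$x=\frac1{b_2\mu_2},\qquad\theta=\arg x\in(-\pi/2,\pi/2),\qquad\zeta=b_2\epsilon^{a_2(1-a/b)}.$$
Equation (3) reads $\partial_xv+\lambda_0v=\varphi((\zeta x)^b)$. Hence
$$g(\epsilon)=\int_0^xe^{\lambda_0y}\varphi((\zeta y)^b)\,dy-e^{\lambda_0x}v$$
is independent of $t$. It is holomorphic in $\epsilon$, because $\arg(\zeta y)^b=a\theta$ on the segment of integration.

For $\pi/2-\omega<\theta<\pi/2$, let $t\to0$. The term $e^{\lambda_0x}v$ tends to $0$, and we obtain
$$\zeta g(\epsilon)=\Lambda_\phi(s):=\int_0^{\infty e^{i\phi}}e^{-sy}\varphi(y^b)\,dy,\qquad s=-\lambda_0/\zeta,\quad\phi=a\theta/b.$$
Here $\arg s=\omega-\pi+(1-a/b)\theta$.

Let $\phi_*=\psi/b$. The functions $\Lambda_\phi$ with $0\le\phi<\phi_*$ glue to one holomorphic function $\Lambda$ on $-\pi/2-\phi_*<\arg s<\pi/2$. As $\theta\to-\pi/2$, the argument of $s$ tends to
$$\omega-\pi-(1-a/b)\pi/2<-\pi/2-\phi_*,$$
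where the inequality is (10). So $\zeta g$ continues $\Lambda$, for large $|s|$, to an open sector around the ray $\ell=\{\arg s=-\pi/2-\phi_*\}$.

**The natural boundary.** In $0\le\arg y\le\phi_*+1$, the poles of $\varphi(y^b)$ are $y_k=2^ke^{i\phi_*}$, and the function is uniformly bounded on the arcs $|y|=3\cdot2^{k-1}$. For $\arg s$ slightly larger than $-\pi/2-\phi_*$, the residue theorem gives
$$\Lambda(s)-\Lambda_{\phi_*+1}(s)=\frac{2\pi i}{b}\sum_{k\ge0}e^{-2^{bk}}y_k^{1-b}\,z^{2^k},\qquad z=\exp(-se^{i\phi_*}).$$
The function $\Lambda_{\phi_*+1}$ is holomorphic in a sector around $\ell$. So the left side extends to such a sector for large $|s|$.

The power series on the right has radius of convergence $r_*=1$ if $b<1$, and $r_*=e$ if $b=1$. By Hadamard's gap theorem, its circle of convergence is a natural boundary.

In the $s$-plane, $\{|z|=r_*\}$ is a line parallel to $\ell$. It therefore meets the region of continuation, and $z$ is a local coordinate at the meeting points. This continues the series across its natural boundary, a contradiction. ∎

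## References

[B] W. Balser, *Formal Power Series and Linear Systems of Meromorphic Ordinary Differential Equations*, Springer, 2000.

[BM] W. Balser, J. Mozo-Fernández, Multisummability of formal solutions of singular perturbation problems, *J. Differential Equations* 183 (2002).

[Br] B. L. J. Braaksma, Multisummability of formal power series solutions of nonlinear meromorphic differential equations, *Ann. Inst. Fourier* 42 (1992).

[C] S. A. Carrillo, Summability in a monomial for some classes of singularly perturbed partial differential equations, *Publ. Mat.* 65 (2021).

[CM] S. A. Carrillo, J. Mozo-Fernández, An extension of Borel–Laplace methods and monomial summability, arXiv:1609.07893.

[CMS] M. Canalis-Durand, J. Mozo-Fernández, R. Schäfke, Monomial summability and doubly singular differential equations, *J. Differential Equations* 233 (2007).

[DG] G. Da Prato, P. Grisvard, Sommes d'opérateurs linéaires et équations différentielles opérationnelles, *J. Math. Pures Appl.* 54 (1975).

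[KM] M. Książkiewicz, S. Michalik, Summability of formal solutions of some singular perturbations problems in differential and moment differential equations, arXiv:2607.01532.

[LM1] A. Lastra, S. Malek, On parametric Gevrey asymptotics for some nonlinear initial value Cauchy problems, arXiv:1403.2350.

[LM2] A. Lastra, S. Malek, On parametric multisummable formal solutions to some nonlinear initial value Cauchy problems, *Adv. Difference Equ.* 2015:200; arXiv:1501.03951. Numbering follows the arXiv version.

[LM3] A. Lastra, S. Malek, Multi-level Gevrey solutions of singularly perturbed linear partial differential equations, arXiv:1407.2008.

[LM4] A. Lastra, S. Malek, On parametric Gevrey asymptotics for some nonlinear initial value problems in two complex time variables, arXiv:1806.04615.

[LMS] A. Lastra, S. Michalik, M. Suwińska, Multisummability of formal solutions for a family of generalized singularly perturbed moment differential equations, arXiv:2202.05377.

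[MR] B. Malgrange, J.-P. Ramis, Fonctions multisommables, *Ann. Inst. Fourier* 42 (1992).

[N] A. I. Neishtadt, The separation of motions in systems with rapidly rotating phase, *J. Appl. Math. Mech.* 48 (1984).

[O] S. Ōuchi, Formal power series solutions of nonlinear partial differential equations and their multisummability, *RIMS Kôkyûroku* 1431.

[RS] J.-P. Ramis, Y. Sibuya, A new proof of multisummability of formal solutions of non linear meromorphic differential equations, *Ann. Inst. Fourier* 44 (1994).
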